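\documentclass[prl,twocolumn,amsfonts,amssymb,amsmath]{revtex4}
\begin{document}

\title{Certifying States in the Mott Insulator Regime with the Fewest Shots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many experimental shots are needed to certify a pure Mott insulator with one atom per site when the atoms can tunnel only a limited distance. The state is arbitrary, and may contain both number defects and atoms in different, unresolved internal states. With $D$ layers of double-well tunneling on a periodic lattice of $L^d$ sites, the least number of shots that excludes an infidelity $\epsilon$ at confidence $1-\delta$ is $dL^2\ln(1/\delta)/[\pi^2(2D-1)^2\epsilon]$, up to a relative error $O(D/L)$. We attain this with global pulses on noninteracting atoms, reading out only the atom number and the total number fluctuation. We also prove that single-site control, interactions and feedback cannot improve the leading term.
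\end{abstract}

\maketitle

The Mott insulator of bosons in an optical lattice \cite{greiner} is a standard starting point for quantum simulation and many-atom interferometry, and these uses call for a guarantee on the state that was prepared. Roberts and Burnett \cite{rb} proposed to test it by removing the interactions, letting the atoms tunnel, and measuring the resulting number fluctuations. They treated a one-parameter family of particle-hole admixtures and found signals that favor small lattices. Microscopes have since made number defects directly visible \cite{microscope}. A count of the atoms does not show, however, whether they share the same internal state, and this decides whether they interfere \cite{young}. In this paper we show that number fluctuations after tunneling detect every deviation from a pure Mott state, of either kind, and we find the optimal trade-off between the amount of tunneling and the number of shots.

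We consider a periodic hypercubic lattice with even side $L\ge4$ and $N_s=L^d$ sites, described by the Bose-Hubbard model \cite{jaksch}
\begin{equation}
\label{bh}
\begin{split}
H_{BH}={}&-\sum_{\langle x,y\rangle,s}J_{xy}(t)\,(c^\dag_{xs}c_{ys}+c^\dag_{ys}c_{xs})\\
&+\frac U2\sum_x n_x(n_x-1),
\end{split}
\end{equation}
with $n_x=\sum_sc^\dag_{xs}c_{xs}$. The label $s$ is an internal state that affects neither tunneling nor detection, such as a hyperfine level or the vibrational state along a frozen axis. It takes at least two values. By a {\it layer} we mean a step in which a set of disjoint nearest neighbor bonds is opened, so that the lattice becomes an array of double wells, as in a superlattice \cite{superlattice}. The {\it depth} $D$ is the largest number of layers used in a shot.

Let $P_1$ project onto the states with exactly one atom on every site. On this subspace $S_{xy}$ exchanges the internal states at $x$ and $y$, and $P\le P_1$ projects onto the states left unchanged by all $S_{xy}$. We call any state supported on $P$ a pure Mott state. All such states give the same counting statistics as $\prod_xc^\dag_{xs}|0\rangle$ under operations that ignore $s$. The fidelity of a state $\rho$ to this class is $F={\rm Tr}\,\rho P$, the figure of merit used for photons in Refs.~\cite{schadow,robbio}.

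We assume nothing about $\rho$. A test measures $m$ fresh copies of it, one per shot. It may reject a pure Mott state with probability at most $\delta_0$, and it may accept a state with $F\le1-\epsilon$ with probability at most $\delta$.

Our result has two parts. Let $1\le D\le L/4$ and
\begin{equation}
\alpha=\pi(2D-1)/L .
\end{equation}
First, one shot of the scheme described below rejects $\rho$ with a probability $p_{\rm rej}$ that obeys
\begin{equation}
\label{upper}
\begin{gathered}
\nu(1-F)\le p_{\rm rej}\le1-F,\\
\frac1\nu=1+d\Big(5+\frac1{\sin\alpha}\Big)^2 .
\end{gathered}
\end{equation}
Requiring $\lceil\ln(1/\delta)/(\nu\epsilon)\rceil$ shots all to pass therefore gives a test with $\delta_0=0$. Second, if $\sqrt{\delta_0}+\sqrt\delta<1$, every test of depth $D$ needs
\begin{equation}
\label{lower}
m\ge\Big(\frac{d}{\epsilon\alpha^2}-\frac12\Big)\ln\frac1{(\sqrt{\delta_0}+\sqrt\delta)^2}.
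\end{equation}
This holds even if the test uses single-site control, interactions and feedback. Together the two bounds fix the optimal number of shots for $\delta_0=0$ and $\delta\le1/2$,
\begin{equation}
\label{main}
m_{\rm opt}=\frac{d\,L^2}{\pi^2(2D-1)^2}\,\frac{\ln(1/\delta)}{\epsilon}\,\big[1+O(D/L)\big].
\end{equation}
Allowing $\delta_0=\delta$ can at best replace $\ln(1/\delta)$ by $\ln(1/4\delta)$ in the leading term.

Earlier work addresses either other quantities or other resources. Free quenches have been used to reconstruct correlation functions \cite{quench}, and density fluctuations are known to respond to distinguishability \cite{brunner}. Witnesses of $F$ based on two-particle interference \cite{brod} or on Fourier transforms \cite{schadow,sanz} were derived under assumptions on the errors. The closest result is that of Robbio {\it et al.} \cite{robbio}, who certify arbitrary internal states with the optimal order of $\ln(1/\delta)/\epsilon$ shots. In each shot they draw a random permutation of all the modes and apply a Fourier transform to each of its cycles, so particles must cross the whole system. Equation (\ref{lower}) shows that a depth of order $L$ is unavoidable at that cost. Equation (\ref{upper}) reaches the same order of cost with two-well pulses alone \cite{deep}, and it remains optimal at every smaller depth.

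Testing disjoint pairs in parallel is an instance of the matching protocols of Zhu, Li and Chen \cite{zhu}. Their bound gives the order $L^2$ at $D=1$. It weakens as the number of overlapping pairs grows, and gives neither the gain of $D^2$ nor the constant in eq.~(\ref{main}).

We now describe the scheme. We set $U=0$, choose an axis $j$, and open every second bond along it with strength $J$. A full pulse, of duration $\pi\hbar/2J$, exchanges the contents of the two wells of each pair. A half pulse, of duration $\pi\hbar/4J$, is a balanced beam splitter. If full pulses alternate between the two sets of bonds, atoms from even sites move steadily in one direction and atoms from odd sites in the other. For odd $r$, a sequence of $(|r|-1)/2$ full pulses and one half pulse thus interferes the atoms that started in the pairs
\begin{equation}
M_{j,r}=\big\{\{x,x+r{\bf e}_j\}:\ x_j\ \text{even}\big\}.
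\end{equation}
The sign of $r$ is set by which bonds are opened first. Depth $D$ gives access to the $K=2D$ values $r=\pm1,\pm3,\dots,\pm(K-1)$, which are distinct modulo $L$.

In each shot we record only the total atom number and
\begin{equation}
Q=\frac12\sum_xn_x(n_x-1).
\end{equation}
A shot fails unless it contains $N_s$ atoms. With probability $\nu$ we apply no pulses and require $Q=0$, which measures $P_1$. Otherwise we choose $j$ uniformly, choose $r$ with probability
\begin{equation}
\label{pr}
p_r=\frac\eta K+\frac{1-\eta}2\,\delta_{|r|,K-1},\qquad
\eta=\frac{5\sin\alpha}{1+5\sin\alpha},
\end{equation}
apply the pulses, and require $Q=N_s/2$. The longest pairs are the most sensitive to slow variations of the internal state. The uniform part of $p_r$ catches the periodic patterns that they miss.

To find what a setting $\lambda=(j,r)$ measures, let $E_\lambda$ be its acceptance projector referred back to the initial state. It conserves the atom number in each pair $e=\{x,y\}$ of $M_\lambda$. In the sector with two atoms in every pair, $Q=N_s/2$ means that every pair ends up in a single well. There $E_\lambda=\prod_e(1+G_e)/2$, where $G_e$ is the parity of one output well.

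Carried back through the half pulse, $G_e$ maps $c^\dag_{xs}\to\pm ic^\dag_{ys}$ and $c^\dag_{ys}\to\mp ic^\dag_{xs}$. It therefore preserves the states with one atom per well and acts on them as $S_e$. This is the usual Hong-Ou-Mandel measurement of exchange symmetry \cite{hom}. Hence $E_\lambda$ commutes with $P_1$, and on the range of $P_1$
\begin{equation}
E_\lambda=\prod_{e\in M_\lambda}(1-h_e),\qquad h_e=\frac{1-S_e}2 .
\end{equation}
Pure Mott states always pass, which proves the right-hand inequality in eq.~(\ref{upper}).

For the left-hand inequality we work first on the range of $P_1$. The operator $X_\lambda=\sum_{e\in M_\lambda}h_e$ counts the pairs that fail to bunch, and $R_\lambda=1-E_\lambda$ projects onto $X_\lambda\ge1$. With $q_\lambda=p_r/d$ we define
\begin{equation}
R=\sum_\lambda q_\lambda R_\lambda,\qquad
H=\sum_\lambda q_\lambda X_\lambda=\sum_ew_eh_e .
\end{equation}
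The second operator is a ferromagnetic exchange Hamiltonian with couplings $w_e\ge0$. It gives the mean number of failed pairs, whereas we need the probability of at least one. We will connect the two by bounding the second moment of $X_\lambda$.

We use two theorems of Caputo, Liggett and Richthammer \cite{clr}. They are proved for the regular representation of the permutation group, and so hold in every unitary representation. The first is the octopus inequality: for any couplings $w\ge0$ and any site $v$, with $W_v=\sum_xw_{vx}$,
\begin{equation}
\label{octopus}
W_v\sum_xw_{vx}h_{vx}\ge\sum_{x<y}w_{vx}w_{vy}h_{xy},
\end{equation}
where the sums exclude $v$. The second states that for connected couplings
\begin{equation}
\label{aldous}
H\ge\gamma\,(P_1-P),
\end{equation}
where $\gamma$ is the smallest nonzero eigenvalue of the single spin-wave operator $\phi(x)\mapsto\frac12\sum_yw_{xy}[\phi(x)-\phi(y)]$.

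The first step is to square $H$, as in Knabe's method \cite{knabe}. For a sum $Y$ of terms proportional to the $h_f$, let $[Y]_e$ be the sum with all pairs $f$ that touch $e$ deleted. Expanding in permutations of three sites gives
\begin{equation}
\{h_{vx},h_{vy}\}=\tfrac12(h_{vx}+h_{vy}-h_{xy})+\tfrac32A_{vxy},
\end{equation}
where $A_{vxy}\ge0$ is their antisymmetrizer. Since $h_e^2=h_e$ and each pair has two ends,
\begin{align}
&H^2-\sum_ew_eh_e[H]_e\nonumber\\
&=\sum_v\Big(\frac12\sum_xw_{vx}^2h_{vx}+\sum_{x<y}w_{vx}w_{vy}\{h_{vx},h_{vy}\}\Big)\nonumber\\
&\ge\frac12\sum_v\Big(W_v\sum_xw_{vx}h_{vx}-\sum_{x<y}w_{vx}w_{vy}h_{xy}\Big)\nonumber\\
&\ge0,
\label{square}
\end{align}
where the last line is eq.~(\ref{octopus}).

The second step compares one setting with the average over settings, using the path method of Ref.~\cite{paths}. We claim that for every $e\in M_{j,r}$
\begin{equation}
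\label{compare}
[X_{j,r}]_e\le\frac{25}K\sum_a[X_{j,a}]_e ,
\end{equation}
where $a$ runs over the $K$ allowed odd values. For $K\le25$ this holds because the left side is a term of the sum. For $K>25$, let $\sigma_a$ send each site to its partner in $M_{j,a}$. Then $\sigma_{a'}\sigma_b\sigma_a=\sigma_r$ whenever $a-b+a'=r$. If $r$ is the $u$th allowed value, the number of such allowed triples is
\begin{equation}
K^2-\binom u2-\binom{K+1-u}2\ge\frac{K(K+1)}2 .
\end{equation}
Any given value occurs in any given position in at most $K$ triples.

Fix a site $x\notin e$, so that also $z=\sigma_rx\notin e$. Each triple defines a path $x,y,y',z$ with $y=\sigma_ax$ and $y'=\sigma_by=\sigma_{a'}z$. At most two values of $a$ put $y$ in $e$, and at most two values of $a'$ put $y'$ in $e$. At least $K(K-7)/2$ of the paths therefore avoid $e$. Equation (\ref{octopus}) with two bonds gives $h_{xy}+h_{yy'}\ge\frac12h_{xy'}$ and $\frac12h_{xy'}+h_{y'z}\ge\frac13h_{xz}$. With the convention $h_{xx}=0$, these also hold when sites coincide. Thus
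\begin{equation}
h_{xz}\le3\,(h_{xy}+h_{yy'}+h_{y'z}).
\end{equation}
We average this over the paths that avoid $e$ and sum over $x\notin e$. For a fixed triple, each of the three steps covers any pair at most twice, because $y$ and $y'$ are one-to-one functions of $x$. Hence
\begin{equation}
2[X_{j,r}]_e\le\frac6{K(K-7)}\cdot6K\sum_a[X_{j,a}]_e .
\end{equation}
Since $18/(K-7)\le25/K$ for $K\ge25$, the claim follows.

The third step combines these results. Every setting has $q_\lambda\ge\eta/(dK)$, so eq.~(\ref{compare}) gives $[X_\lambda]_e\le\kappa[H]_e$ with $\kappa=25d/\eta$. Both sides commute with the projector $h_e$, so we may multiply by it. Using eq.~(\ref{square}),
\begin{align}
\sum_\lambda q_\lambda X_\lambda^2
&=H+\sum_\lambda q_\lambda\sum_{e\in M_\lambda}h_e[X_\lambda]_e\nonumber\\
&\le H+\kappa H^2 .
\end{align}
Now let $\Phi=(1+\kappa H)^{-1}$. Because $R_\lambda X_\lambda=X_\lambda$, the positivity of $(R_\lambda-X_\lambda\Phi)^\dag(R_\lambda-X_\lambda\Phi)$ means that
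\begin{equation}
R_\lambda\ge X_\lambda\Phi+\Phi X_\lambda-\Phi X_\lambda^2\Phi .
\end{equation}
Averaging over $\lambda$ gives $R\ge2H\Phi-(H+\kappa H^2)\Phi^2=H\Phi$. With eq.~(\ref{aldous}) we obtain
\begin{equation}
\label{additive}
R\ge\frac H{1+\kappa H}\ge\frac{P_1-P}{\gamma^{-1}+\kappa}.
\end{equation}
Testing all pairs at once thus adds $\kappa$ to the inverse spin-wave gap instead of multiplying the inverse gap by a constant. This is why we can reach the exact leading term.

It remains to calculate $\gamma$. Since $p_r=p_{-r}$, the couplings are translation invariant. A spin wave with wave vector $(k_1,\dots,k_d)$ has energy $\sum_j[1-\tilde p(k_j)]/2d$, where
\begin{equation}
\tilde p(k)=(1-\eta)\cos[(K-1)k]+\eta\,\frac{\sin Kk}{K\sin k}.
\end{equation}
It suffices to consider $2\pi/L\le k\le\pi$. If $k\le\pi/K$, then $2\alpha\le(K-1)k\le\pi$, and $1-\tilde p\ge2(1-\eta)\sin^2\alpha$. If $\pi/K\le k\le\pi-\pi/K$, the last fraction is at most $1/[K\sin(\pi/K)]\le1/2$. For larger $k$ it is not positive, because $K$ is even. In these two ranges $1-\tilde p\ge\eta/2$. The couplings are therefore connected, and
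\begin{equation}
\gamma\ge\frac1d\min\Big\{(1-\eta)\sin^2\alpha,\frac\eta4\Big\}=\frac{\sin^2\alpha}{d(1+5\sin\alpha)} .
\end{equation}
It follows that $\gamma^{-1}+\kappa\le d(5+1/\sin\alpha)^2=\nu^{-1}-1$.

The rejection operator of the whole scheme commutes with $P_1$. Outside the range of $P_1$ it is at least $\nu$, owing to the shots without pulses. Inside, it equals $(1-\nu)R\ge\nu(P_1-P)$. This proves eq.~(\ref{upper}).

We turn to the lower bound (\ref{lower}), for which we allow a much larger class of tests. In each layer the test may open any set of disjoint nearest neighbor bonds. It may then apply any unitary or measurement whose Kraus operators conserve the number of atoms of each internal state in every double well and on every unpaired site. It may use auxiliary registers, and all its choices may depend on random numbers and on earlier outcomes. The final count is included in the last layer.

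The states that are hardest to detect carry a slow twist of the kind introduced by Lieb, Schultz and Mattis \cite{lsm}. Call two of the internal states $\uparrow$ and $\downarrow$, and take the pure Mott state
\begin{equation}
|\psi\rangle=\sqrt{1-\epsilon}\,|\!\Uparrow\rangle+\sqrt{\epsilon/N_s}\sum_x|x\rangle .
\end{equation}
In $|\!\Uparrow\rangle$ all atoms are $\uparrow$, and in $|x\rangle$ only the atom at $x$ is $\downarrow$. With $k=2\pi/L$, define
\begin{equation}
Z^j_0=\exp\Big(ik\sum_yy_j\,n_{y\downarrow}\Big).
\end{equation}
Since $\sum_xe^{ikx_j}=0$, each state $Z_0^j|\psi\rangle$ has $F=1-\epsilon$. So does their equal mixture $\rho'$ over the $d$ axes.

We represent layer $\ell$ by an isometry $V_\ell$ that appends its outcomes to a record, and write $V=V_D\cdots V_1$. Let $y+\xi_\ell(y)$ be the center of the double well that contains $y$ in that layer, with $\xi_\ell(y)=0$ for an unpaired site and $\xi_0=0$. These offsets may depend on the earlier record. Define $Z^j_\ell$ like $Z^j_0$, with $y+\xi_\ell(y)$ in place of $y$. Its phase is the same on both sides of each double well, so it commutes with $V_\ell$. Hence
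\begin{equation}
\label{telescope}
VZ^j_0-Z^j_DV=\sum_{\ell=1}^DV_D\cdots V_\ell\,(Z^j_{\ell-1}-Z^j_\ell)\,V_{\ell-1}\cdots V_1 .
\end{equation}

Acting on $|\psi\rangle$, the $\ell$th term has norm at most $k\|B^j_\ell V_{\ell-1}\cdots V_1\psi\|$, where $B^j_\ell$ is the $j$th component of
\begin{equation}
{\bf B}_\ell=\sum_y[\xi_\ell(y)-\xi_{\ell-1}(y)]\,n_{y\downarrow}.
\end{equation}
The vector in brackets has length at most $1$, and at most $1/2$ for $\ell=1$. Thus $\sum_j(B^j_\ell)^2\le N_\downarrow^2$, with an extra factor $1/4$ for $\ell=1$, where $N_\downarrow$ is the conserved number of $\downarrow$ atoms. The triangle inequality, applied to all $d$ axes together, gives
\begin{equation}
\label{twist}
\sum_j\big\|(VZ^j_0-Z^j_DV)\psi\big\|^2\le k^2(D-\tfrac12)^2\langle N_\downarrow^2\rangle=\alpha^2\epsilon .
\end{equation}

The operator $Z^j_D$ does not change the distribution of the record. For two distributions let $\mathcal B=\sum_o\sqrt{p(o)p'(o)}$. By the Cauchy-Schwarz inequality, the records of two unit vectors $\varphi,\varphi'$ have $\mathcal B\ge|\langle\varphi|\varphi'\rangle|\ge1-\|\varphi-\varphi'\|^2/2$. Since $\mathcal B$ is concave in $p'$, eq.~(\ref{twist}) shows that one shot on $|\psi\rangle$ and one on $\rho'$ have
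\begin{equation}
\mathcal B\ge1-\beta,\qquad\beta=\epsilon\alpha^2/2d .
\end{equation}
We may assume $\beta<1$, as eq.~(\ref{lower}) is otherwise trivial. The bound holds whatever happened in earlier shots, so $m$ shots have $\mathcal B\ge(1-\beta)^m$. Reducing the record to the verdict cannot decrease $\mathcal B$, and the verdicts of a valid test have $\mathcal B\le\sqrt{\delta_0}+\sqrt\delta$. Taking logarithms and using $-\ln(1-\beta)\le\beta/(1-\beta)$ proves eq.~(\ref{lower}).

A promise that the atoms are unentangled does not help. Give every atom the state $\cos\theta|\!\uparrow\rangle+\sin\theta|\!\downarrow\rangle$, and put $\mu=N_s\sin^2\theta$. The twist is then what a magnetic field gradient would produce. Here $\langle N_\downarrow^2\rangle\le\mu(1+\mu)$. The component with one $\downarrow$ atom has weight at least $\mu(1-\mu)$, and the twist makes it orthogonal to $P$. Choosing $\mu(1-\mu)=\epsilon$ recovers eq.~(\ref{lower}) for small $\epsilon$, up to a factor $1+O(\epsilon)$.

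The same twist limits continuous quenches, including that of Ref.~\cite{rb}. Let the atoms evolve for a time $T$ under eq.~(\ref{bh}), with $|J_{xy}(t)|\le J$, any $U$ and any on-site potentials, before they are counted. On states with at most one $\downarrow$ atom, only the hopping of that atom along axis $1$ fails to commute with $Z_0^1$, and the commutator has norm at most $2Jk$. Hence
\begin{equation}
\|(VZ_0^1-Z_0^1V)\psi\|\le2JkT\sqrt\epsilon/\hbar ,
\end{equation}
and eq.~(\ref{lower}) holds with $\alpha^2/d$ replaced by $(4\pi JT/\hbar L)^2$. Our pulses last at most $T=(2D-1)\pi\hbar/4J$, so that $\alpha=4JT/\hbar L$. To leading order, no such quench of the same duration can save more than a factor $\pi^2d$ in shots.

The readout we need is the one proposed in Ref.~\cite{rb}. For $N_s$ atoms, the site-averaged number fluctuation in a shot is
\begin{equation}
(\Delta n)^2=\frac1{N_s}\sum_x(n_x-1)^2=\frac{2Q}{N_s},
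\end{equation}
and restoring the interactions converts it into the energy $UQ$. After the pulses a pure Mott state gives $(\Delta n)^2=1$ in every shot. No spatial resolution is required, but $Q$ and the atom number must be resolved to one unit.

Alternatively, if the atom number is known to be $N_s$, one can use a microscope that detects only parity. The image must then be full without the pulses and empty after them. On a ring of 100 sites, eq.~(\ref{upper}) gives $1/\nu\approx75$ for five layers, whereas the corresponding factor $1/\alpha^2$ in the lower bound for any single-layer test is about $1013$.

In summary, we have shown that number fluctuations generated by free tunneling certify a pure Mott state against arbitrary deviations, and that the necessary number of shots falls as the square of the distance the atoms are allowed to travel. The scheme uses only global operations. It is optimal up to a constant factor at every depth, and has the optimal constant for $D\ll L$. Our analysis is restricted to unit filling, periodic boundaries, ideal pulses and copies measured one at a time. Higher fillings, and the best constant when $D$ is comparable to $L$, are left open.

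\begin{thebibliography}{99}
\bibitem{deep} For $D>L/4$ we use only $\lfloor L/4\rfloor$ layers. Then $\sin\alpha\ge1/2$ and $1/\nu\le1+49d$. At any depth, a test with $\delta_0=0$ accepts a mixture containing a pure Mott state with weight $1-\epsilon$ with probability at least $(1-\epsilon)^m$. For fixed $d$ and $\epsilon,\delta\le1/2$, the optimal number of shots is therefore of order $(1+L^2/D^2)\ln(1/\delta)/\epsilon$ for all $D$.
\end{thebibliography}

\end{document}
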